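# Convergence times of group automata starting from measures without summable decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $G$ be an Abelian group of order $p^r$ and $(\varphi x)_n=\mu x_n+\nu x_{n+1}$, with $\mu,\nu$ prime to $p$. Ferrari, Maass, Martínez and Ney proved that a chain with complete connections and summable decay, started from any past, converges in Cesàro mean under $\varphi$ to the uniform measure. We show that decay to zero at any speed is enough. For square summable decay we remove the Cesàro mean: convergence holds along every sequence $(m_j)$ such that the base $p$ digit sum of $m_j+c$ tends to infinity for each $c\ge0$. Both the exponent $2$ and this class of sequences are optimal. If the past is random, the same times work without any decay, and also for every mixing measure that gives positive entropy to all nontrivial characters. For these measures we also show that large Fourier coefficients occur only at piecewise periodic characters.*

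**AMS Classification:** 37B15, 37A35, 60G10, 60K35.

**Keywords:** group automata, chains with complete connections, entropy, randomization.

## 1.– Introduction and main results.

Throughout, $(G,+)$ is an Abelian group of order $q=p^r$ with $p$ prime, $\lambda$ is its uniform distribution, and $\sigma$ is the left shift. For integers $\mu,\nu$ not divisible by $p$, the rule $(\varphi x)_n=\mu x_n+\nu x_{n+1}$ defines a cellular automaton on $G^{\mathbb N}$ and on $G^{\mathbb Z}$. The iterates of a measure need not converge, because at times such as $p^k$ the automaton adds only boundedly many coordinates. The usual remedy is to take Cesàro means. We ask which times really have to be discarded, and how much dependence the initial measure may have.

A *kernel with complete connections* is a measurable family of strictly positive probability vectors $P(\cdot\,|\,\underline w)$ on $G$, indexed by the pasts $\underline w=(w_i:i<0)$. We write $\mathbb P_{\underline w}$ for the law of the chain $(x_n:n\ge0)$ generated by $P$ from $x_i=w_i$, $i<0$. With $\doteq$ denoting a definition, the memory of the kernel is measured by
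$$\gamma_m\doteq\sup\Big\{\Big|\frac{P(g|\underline w)}{P(g|\underline w')}-1\Big| :\ g\in G,\ w_i=w'_i\text{ for }-m\le i\le-1\Big\}.$$
Let $s(m)$ be the sum of the base $p$ digits of $m$, and put
$$\kappa(m)\doteq\min_{c\ge0}\big(c+s(m+c)\big).$$
Thus $\kappa(m_j)\to\infty$ if and only if $s(m_j+c)\to\infty$ for every $c\ge0$. Only $O((\log M)^K)$ integers $m\le M$ have $\kappa(m)\le K$. Hence convergence as $\kappa(m)\to\infty$ implies Cesàro convergence, along the integers and also along primes or polynomial values.

Cesàro convergence from Bernoulli measures goes back to Miyamoto [Mi] and Lind [L]. Ferrari, Maass, Martínez and Ney [FMMN] proved it for every $\mathbb P_{\underline w}$ when $\sum\gamma_m<\infty$. Pivato and Yassawi [PY1] treated *harmonically mixing* measures, whose Fourier coefficients are small at all characters involving many coordinates. This class contains the measures of [FMMN], see [HMM]. For it, the Abelian automata that randomize are characterized in [HST], and polynomial times are treated in [SS]. Harmonic mixing already fails for a measure on the even shift. Convergence along a set of density one was extended in [PY2] to factors of mixing Markov measures and to some measures of zero entropy.

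Our first result weakens the hypothesis of [FMMN] and strengthens its conclusion.

**Theorem 1.1.** *Let $P$ be a kernel with complete connections.*

*(a) If $\gamma_m\to0$, then for every cylinder $C\subset G^{\mathbb N}$,*
$$\lim_{M\to\infty}\ \sup_{\underline w}\ \frac1M\sum_{m<M}\big|\mathbb P_{\underline w}\{\varphi^mx\in C\}-\lambda^{\mathbb N}(C)\big|=0 .$$

*(b) If $\sum\gamma_m^2<\infty$, then for every $\underline w$ we have $\mathbb P_{\underline w}\circ\varphi^{-m}\to\lambda^{\mathbb N}$ as $\kappa(m)\to\infty$.*

When the past is random, no decay is needed. For a translation invariant probability measure $\mathbb P$ on $G^{\mathbb Z}$ consider the conditions:

- **(H1)** $\mathbb P\{x_0=g\,|\,x_i,\ i<0\}>0$ almost surely, for every $g\in G$.
- **(H2)** $\mathbb P$ is mixing, and for every nontrivial character $\chi$ of $G^{\mathbb Z}$ the process $(\chi\circ\sigma^n)$ has positive entropy.

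Condition (H1) does not require ergodicity, and (H2) does not require full support or a mixing rate. For $G=\mathbb Z/p$ the map $x\mapsto(\chi(\sigma^nx))_n$ is finite-to-one, so (H2) says just that $\mathbb P$ is mixing and has positive entropy.

**Theorem 1.2.** *Assume (H1) or (H2). For every cylinder $C\subset G^{\mathbb N}$ and every $n\in\mathbb Z$,*
$$\mathbb E\,\big|\mathbb P\{\varphi^mx\in C\,|\,x_i,\ i<n\}-\lambda^{\mathbb N}(C)\big|\to0\qquad\text{as }\kappa(m)\to\infty .$$
*In particular $\mathbb Q\{\varphi^mx\in C\}\to\lambda^{\mathbb N}(C)$ for every probability $\mathbb Q\ll\mathbb P$. Conversely, a mixing measure with the displayed property satisfies (H2).*

The method also applies to other automata.

**Theorem 1.3.** *Let $G$ be any finite Abelian group, and assume (H1) or (H2).*

*(a) For every $\varepsilon>0$ there are $Q,R\ge1$ such that, whenever a character $\chi$ has $|\mathbb E\chi|\ge\varepsilon$, the character $\chi\cdot\overline{\chi\circ\sigma^{-Q}}$ depends on at most $R$ coordinates.*

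*(b) Let $F_j$ be continuous endomorphisms of $G^{\mathbb Z}$ commuting with $\sigma$, and let $\pi\doteq(\delta_0+\lambda)/2$. If $\pi^{\mathbb Z}\circ F_j^{-1}\to\lambda^{\mathbb Z}$, then $\mathbb P\circ F_j^{-1}\to\lambda^{\mathbb Z}$.*

By (b), the one-dimensional randomization theorems of [PY1], [HST] and [SS] hold for all measures satisfying (H1) or (H2).

Section 5 shows that the hypotheses are sharp in the following senses.

- The condition $\kappa(m)\to\infty$ is necessary already for a product measure.
- Theorem 1.1(a) fails if the $\gamma_m$ are only assumed small.
- Theorem 1.1(b) fails for a kernel with $\gamma_m=O(m^{-1/2}\log m)$.
- In (H2), mixing cannot be replaced by weak mixing.
- Without entropy, a nondegenerate measure that is mixing of all orders can converge in Cesàro mean to a point mass.

We obtain no rates of convergence, and we do not characterize the non-mixing measures that are randomized.

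The proof has two ingredients: a product formula for Fourier coefficients conditioned on the remote past, and an entropy estimate based on the gaps of Pascal's triangle mod $p$. Conditioning on the past is familiar from proofs of Host's equidistribution theorem, see [Ho]. The limits of characters used below are in the spirit of the generalized characters of [HMP], and their successive extraction follows the concentration-compactness method.

## 2.– Conditional Fourier coefficients of the initial measure.

In this section $q=|G|$ may be any integer, and $\mathbb P$ satisfies (H1) or (H2).

Let $\Lambda$ be the group of continuous homomorphisms $f:G^{\mathbb Z}\to\mathbb Z/q$, and let $e(a)\doteq\exp(2\pi ia/q)$. The characters of $G^{\mathbb Z}$ are the functions $e(f)$. We write $|f|$ for the number of coordinates on which $f$ depends. For functions put $tF\doteq F\circ\sigma^{-1}$, and for events $tB\doteq\sigma B$.

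Let $\mathcal F_n$ be the completed $\sigma$-field generated by $(x_i:i\le-n)$. These fields decrease to the tail field $\mathcal T$. For $f\in\Lambda$ define
$$v(f)\doteq\sup\{n: f\text{ is }\mathcal F_n\text{-measurable}\},\qquad B_f\doteq\big\{|\mathbb E[e(f)|\mathcal F_1]|<1\big\}.$$
Then $v(tf)=v(f)+1$ and $v(f\pm g)\ge\min(v(f),v(g))$. The event $B_f$ says that the conditional law of $f$ given $\mathcal F_1$ is not a point mass. Call an event $B$ *sweeping* if
$$\lim_{k\to\infty}\ \sup_{I\subset\mathbb Z,\,|I|=k}\ \mathbb P\Big(\bigcap_{n\in I}t^nB^c\Big)=0 .$$

**Lemma 2.1.** *If $f\neq0$ then $v(f)<\infty$. If $v(f)=0$ then $B_f$ is sweeping.*

**Proof.** Assume (H1), and translate $f$ so that its rightmost coordinate is $0$. Then $B_f$ has probability one, so $v(f)=0$. This gives both claims.

Assume (H2). A finite-valued $\mathcal T$-measurable function generates a process of zero entropy [RS], so $v(f)<\infty$. If $v(f)=0$, then $B=B_f$ has positive probability. Let $c(n)\doteq\mathbb P(B\cap t^nB)-\mathbb P(B)^2$, which tends to $0$. As in [BH], for $|I|=k$ and any $L$, the variance of $k^{-1}\sum_{n\in I}t^n\mathbf 1_B$ is at most $(2L+1)/k+\sup_{|n|>L}|c(n)|$. By Chebyshev's inequality, $B$ is sweeping. ∎

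Let $\overline\Lambda$ be the completion of $\Lambda$ for the metric $2^{-v(f-g)}$. Both $t$ and $v$ extend to it, and it is a module over the ring of power series $(\mathbb Z/q)[[t]]$.

**Lemma 2.2.** *The group $\{v\ge0\}/\{v\ge1\}$ has at most $q$ elements. Consequently $\{u\in\overline\Lambda:v(u)=0\}$ is compact.*

**Proof.** Let $f_1,\dots,f_k\in\Lambda$ represent distinct classes. The $k^n$ sums $\sum_{0\le i<n}t^if_{a_i}$ are distinct, as one sees at the first index where two choices differ. They all depend on one interval of $n+O(1)$ coordinates. So $k^n\le q^{n+O(1)}$, and $k\le q$. By translation all the quotients $\{v\ge n\}/\{v\ge n+1\}$ are finite, which gives compactness. ∎

Given $u\in\overline\Lambda$ and $N\in\mathbb Z$, choose $f\in\Lambda$ with $v(u-f)\ge N$ and put
$$Z_N(u)\doteq e(-f)\,\mathbb E[e(f)|\mathcal F_N].$$
This does not depend on the choice of $f$. We have $|Z_N(u)|\le1$ and $Z_{N+n}(t^nu)=t^nZ_N(u)$, and $\|Z_N(u)\|_1$ is nonincreasing in $N$.

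The function $Z_N(u)$ is the orthogonal projection of the constant $1$ on $e(-f)L^2(\mathcal F_N)$. These subspaces decrease with $N$. Hence $Z_N(u)$ converges in $L^2$ to a function $Z(u)$ lying in all of them. In other words, $e(f)Z(u)$ is $\mathcal F_N$-measurable whenever $v(u-f)\ge N$.

**Lemma 2.3.** *If $u,u'\in\overline\Lambda$ and $n\le\min(N,v(u'))$, then*
$$\|Z_N(u+u')-Z(u)Z_N(u')\|_1\le\|Z_n(u)-Z(u)\|_1 .$$

**Proof.** Take $f,g\in\Lambda$ with $v(u-f)\ge N$ and $v(u'-g)\ge N$. Then $g$ is $\mathcal F_n$-measurable. Conditioning first on $\mathcal F_n$ gives
$$\mathbb E[e(f+g)|\mathcal F_N]=\mathbb E[e(g)\,e(f)Z_n(u)\,|\,\mathcal F_N].$$
Replacing $Z_n(u)$ by $Z(u)$ changes the right side by at most $\|Z_n(u)-Z(u)\|_1$ in $L^1$. After the replacement it equals $e(f)Z(u)\,\mathbb E[e(g)|\mathcal F_N]$. Now multiply by $e(-f-g)$. ∎

**Lemma 2.4.** *There are numbers $\delta_k\to0$ with the following property. Fix nonzero $u_1,\dots,u_k\in\overline\Lambda$. Let the integers $n_1,\dots,n_k,N$ and the element $u'\in\overline\Lambda$ depend on an index $j$, in such a way that*
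$$n_{i+1}-n_i\to\infty\ \ (i<k),\qquad v(u')-n_k\to\infty,\qquad N-n_k\to\infty .$$
*Then $\limsup_j\big\|Z_N\big(\sum_{i\le k}t^{n_i}u_i+u'\big)\big\|_1\le\delta_k$.*

**Proof.** Changing each $n_i$ by a constant, we may assume $v(u_i)=0$. Let $r_i\doteq\sum_{l>i}t^{n_l}u_l+u'$. Lemma 2.3 with $n=\min(N,v(r_i))$ gives
$$\|Z_N(r_{i-1})-(t^{n_i}Z(u_i))\,Z_N(r_i)\|_1\le\|Z_{n-n_i}(u_i)-Z(u_i)\|_1\to0 .$$
Therefore $\|Z_N(r_0)\|_1\le\mathbb E\prod_it^{n_i}|Z(u_i)|+o(1)$.

If $v(u)=0$ and $N\ge1$, then $|Z_N(u)|\le\mathbb E[\,|Z_1(u)|\,|\,\mathcal F_N]$. In the limit,
$$|Z(u)|\le D\doteq\mathbb E[\,|Z_1(u)|\,|\,\mathcal T].$$
On $\{D=1\}$ we have $|Z_1(u)|=1$ almost surely. So $\{D<1\}$ contains some $B_f$ with $v(f)=0$, and is sweeping. By Lemma 2.2 there are fewer than $q$ possible functions $D$, so one of them serves for at least $k/q$ of the $u_i$. It remains to show that $\mathbb E\prod_{n\in I}t^nD\to0$ uniformly as $|I|\to\infty$.

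Given $\varepsilon>0$, choose $k_0$ such that $\mathbb P(\bigcap_{n\in I}t^n\{D=1\})\le\varepsilon$ whenever $|I|=k_0$. Then choose $\eta\in(0,1)$ with $\mathbb P\{1-\eta<D<1\}\le\varepsilon/k_0$. A product of $k_0$ distinct translates of $D$ is at most $1-\eta$ outside an event of probability at most $2\varepsilon$. For $|I|\ge\ell k_0$, Hölder's inequality gives $\mathbb E\prod_{n\in I}t^nD\le2\varepsilon+(1-\eta)^\ell$. ∎

## 3.– An entropy Lemma.

We return to $q=p^r$. Put $\beta\doteq\mu\nu^{-1}\in\mathbb Z/q$ and $\psi\doteq1+\beta t$. For $f\in\Lambda$,
$$f\circ\varphi^m=\nu^m\,t^{-m}\psi^mf.\tag{3.1}$$
For a $p$-adic integer $\alpha=\sum\alpha_kp^k\in\mathbb Z_p$ put $\psi^\alpha\doteq\sum_{n\ge0}\binom\alpha n\beta^nt^n$. Each coefficient is a locally constant function of $\alpha$ with values in $\mathbb Z/q$. We use Lucas' theorem in the form $\binom\alpha n\equiv\prod_k\binom{\alpha_k}{n_k}\pmod p$.

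We need to allow $\alpha$ to be random. In this section $\mathbb P$ is any probability measure on $\mathbb Z_p\times G^{\mathbb Z}$ invariant under $(\alpha,x)\mapsto(\alpha+b,\sigma x)$, where $b$ is $0$ or $1$. Now $t$ denotes composition with the inverse of this map. Let $\mathcal A$ be the $\sigma$-field generated by $\alpha$. We include $\mathcal A$ in every $\mathcal F_n$ and define $B_f$ accordingly. When $b=0$ and $\alpha$ is constant, this is the notation of Section 2.

Fix $f\in\Lambda$ and put
$$f_K\doteq\sum_{0\le n<K}\binom\alpha n\beta^nt^nf,\qquad Z_N\doteq e(-f_K)\,\mathbb E[e(f_K)|\mathcal F_N],$$
where $K$ is so large that $t^Kf$ depends only on coordinates $\le-N$. As before, $Z_N$ does not depend on $K$ and converges in $L^2$ to a function $Z$, and $e(f_K)Z$ is $\mathcal F_N$-measurable for all such $K$. For constant $\alpha$, in the setting of Section 2, we have $Z=Z(\psi^\alpha f)$. Let
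$$A\doteq\{Z\ne0\},\qquad C_k\doteq\{\alpha_{k-1}\ne p-1,\ \alpha_k\ne0\}.$$

**Lemma 3.2.** *Suppose that $g=p^df$ is $\mathcal F_0$-measurable and $pg=0$. Then*
$$\lim_{k\to\infty}\mathbb P\big(A\cap C_k\cap t^{p^k}B_g\big)=0 .$$

**Proof.** Put $Y\doteq Z^{p^d}$ and $g_K\doteq p^df_K$. For $K\ge N\ge0$ the difference $g_K-g_N$ is $\mathcal F_N$-measurable. Hence $e(g_N)Y$ is $\mathcal F_N$-measurable for every $N\ge0$. In particular $A$ belongs to every $\mathcal F_N$.

On $A$, let $y$ be the unique element of $\mathbb Z/q$ with $\arg(e(y)Y)\in[0,2\pi/q)$. Off $A$, let $y=0$. Since $e(y)Y=e(y-g_N)\cdot e(g_N)Y$, we obtain that
$$\mathbf 1_A\,(y-g_N)\ \text{ is }\mathcal F_N\text{-measurable for every }N\ge0.\tag{3.3}$$
The finite-valued variable $\xi\doteq(x_0,g,y,\mathbf 1_A)$ is thus $\mathcal F_0$-measurable, and $\mathcal F_n$ is generated by $\mathcal A$ and $(t^i\xi:i\ge n)$.

Let $Q=p^k$ and $L=p^{k-1}$. On $C_k$, Lucas' theorem gives $\binom\alpha n\equiv0$ for $Q-L\le n<Q$, and $\binom\alpha Q\equiv\alpha_k\not\equiv0 \pmod p$. Since $pg=0$,
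$$\theta\doteq\mathbf 1_{A\cap C_k}(y-g_{Q-L})=\mathbf 1_{A\cap C_k}(y-g_Q)=\mathbf 1_{A\cap C_k}\big(y-g_{Q+1}+\alpha_k\beta^Qt^Qg\big).$$
Put $\Theta\doteq(t^i\theta:0\le i<L)$ and $\Xi\doteq(t^i\xi:0\le i<Q)$. We estimate $H(\Theta|\mathcal A)$ from both sides.

The first expression for $\theta$ shows that $\Theta$ is a function of $\alpha$ and $\Xi$. The second, with (3.3), shows that $\Theta$ is $\mathcal F_Q$-measurable. So, by the chain rule and stationarity,
$$H(\Theta|\mathcal A)\le H(\Xi|\mathcal A)-H(\Xi|\mathcal F_Q)=\sum_{n=0}^{Q-1}\Big(H(\xi\,|\,\mathcal A,t\xi,\dots,t^n\xi)-H(\xi|\mathcal F_1)\Big).$$
The summands do not depend on $k$ and tend to $0$ as $n\to\infty$. Hence $H(\Theta|\mathcal A)=o(Q)$.

Let $h$ be the entropy of the conditional law of $g$ given $\mathcal F_1$. It is a random variable, and $\{h>0\}=B_g$. The chain rule, the third expression for $\theta$, and (3.3) give
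$$H(\Theta|\mathcal A)\ge\sum_{i=0}^{L-1}H(t^i\theta\,|\,\mathcal F_{Q+i+1})=L\,\mathbb E\big[\mathbf 1_{A\cap C_k}\,t^Qh\big].$$
Since $L=Q/p$, the last expectation tends to $0$. Finally, for any $\eta>0$,
$$\mathbb P(A\cap C_k\cap t^QB_g)\le\eta^{-1}\,\mathbb E[\mathbf 1_{A\cap C_k}t^Qh]+\mathbb P\{0<h\le\eta\}.$$
Let $k\to\infty$ and then $\eta\to0$. ∎

## 4.– Convergence of the iterates.

Indicators of cylinders are finite linear combinations of characters, so it is enough to treat nontrivial characters.

**Proof of Theorem 1.2.** Fix $f\in\Lambda\setminus\{0\}$ and $n\in\mathbb Z$. By (3.1),
$$\|\mathbb E[e(f\circ\varphi^m)|\mathcal F_n]\|_1=\|Z_{n+m}(\nu^m\psi^mf)\|_1 .$$
Suppose that this is at least $\varepsilon>0$ along a sequence with $\kappa(m_j)\to\infty$. Passing to a subsequence, assume that $m_j\to\alpha$ in $\mathbb Z_p$ and that $\nu^{m_j}$ is constant mod $q$. We absorb this unit into $f$.

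*Case 1: $\alpha\notin\mathbb Z$.* We claim that $Z(\psi^\alpha f)=0$. Choose $g=p^df\ne0$ with $pg=0$. The claim is unchanged by translating $f$, so by Lemma 2.1 we may assume $v(g)=0$.

The digits of $\alpha$ are neither eventually $0$ nor eventually $p-1$. Taking the first nonzero digit after a digit different from $p-1$, we see that $C_k$ holds for infinitely many $k$. Along these $k$, Lemma 3.2 gives $\mathbb P(A\cap t^{p^k}B_g)\to0$. If $\mathbb P(A)>0$, select infinitely many $k$ for which these probabilities have sum at most $\mathbb P(A)/2$. The intersection of the corresponding events $t^{p^k}B_g^c$ has probability at least $\mathbb P(A)/2$. This is impossible because $B_g$ is sweeping, and the claim follows.

Now $\psi^{m_j}f\to\psi^\alpha f$ in $\overline\Lambda$, and $m_j\to\infty$. For fixed $N$ and large $j$,
$$\varepsilon\le\|Z_{n+m_j}(\psi^{m_j}f)\|_1\le\|Z_N(\psi^{m_j}f)\|_1=\|Z_N(\psi^\alpha f)\|_1 .$$
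Letting $N\to\infty$ contradicts the claim.

*Case 2: $\alpha\in\mathbb Z$.* Put $\ell_j\doteq m_j-\alpha$, which is positive for large $j$. Then $s(\ell_j)\to\infty$. For $\alpha\le0$ this is the hypothesis, and for $\alpha>0$ it follows from $s(m_j)\le s(\ell_j)+s(\alpha)$.

The congruence $\psi^{p^a}\equiv1+\beta t^{p^a}\pmod p$ implies
$$\psi^{p^{a+r-1}}\equiv(1+\beta t^{p^a})^{p^{r-1}}\pmod{p^r}.$$
Since $\ell_j\to0$ in $\mathbb Z_p$, the distances between distinct exponents in the polynomial $\psi^{\ell_j}=\sum_ic_{i,j}t^i$ therefore tend to infinity. By Lucas' theorem, at least $s(\ell_j)+1$ of its coefficients are units.

Let $u\doteq\psi^\alpha f$, which is nonzero because $\psi$ is invertible. Then $\psi^{m_j}f=\sum_it^i(c_{i,j}u)$. Fix $k$ with $\delta_k<\varepsilon$. For large $j$, let $n_1<\dots<n_{k+1}\le\ell_j$ be the first $k+1$ exponents $i$ with $c_{i,j}u\ne0$. Along a subsequence, the elements $u_i\doteq c_{n_i,j}u$ do not depend on $j$. We have
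$$\psi^{m_j}f=\sum_{i\le k}t^{n_i}u_i+u',\qquad v(u')\ge n_{k+1}+v(u),\qquad n+m_j\ge n_{k+1}+n+\alpha .$$
Lemma 2.4 gives $\varepsilon\le\delta_k$, a contradiction.

This proves the convergence. The statement about $\mathbb Q$ follows by approximating $d\mathbb Q/d\mathbb P$ in $L^1$ by functions of finitely many coordinates.

For the converse, suppose that some $f\ne0$ generates a process of zero entropy. We may assume that $f$ depends only on nonnegative coordinates. All its translates are $\mathcal T$-measurable, and by (3.1) so is $f\circ\varphi^m$. Then $|\mathbb E[e(f\circ\varphi^m)|\mathcal F_n]|=1$ for all $m$. ∎

**Proof of Theorem 1.1.** In both parts $P$ is continuous. So it is bounded below, and every $\gamma_m$ is finite.

(b) By continuity there is a translation invariant $\mathbb P$ whose conditional probabilities are given by $P$. It satisfies (H1).

For two pasts $\underline w,\underline w'$, the likelihood ratio of $\mathbb P_{\underline w}$ to $\mathbb P_{\underline w'}$ on the first $n$ coordinates is a $\mathbb P_{\underline w'}$-martingale. Its factor at time $i$ has conditional mean $1$ and differs from $1$ by at most $\gamma_i$. Its second moment is therefore at most $\prod_i(1+\gamma_i^2)<\infty$, and $\mathbb P_{\underline w}\ll\mathbb P_{\underline w'}$. (This use of square summability is known from [JO].)

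A $\mathbb P$-null subset of $G^{\mathbb N}$ is null for some $\mathbb P_{\underline w'}$, hence for every $\mathbb P_{\underline w}$. So $\mathbb P_{\underline w}\ll\mathbb P$ on $G^{\mathbb N}$, and Theorem 1.2 applies.

(a) Write a nontrivial character of $G^{\mathbb N}$ as $\chi=e(f\circ\sigma^\ell)$. Here $\ell\ge0$ is chosen so that the nonzero multiple $g=p^df$ with $pg=0$ has rightmost coordinate $0$. Take $M_j\to\infty$ and pasts $\underline w^j$ along which
$$\frac1{M_j}\sum_{m<M_j}\big|\mathbb E_{\underline w^j}\,\chi\circ\varphi^m\big|$$
converges to a number $\rho$. We must show that $\rho=0$.

Let $\mathbb J_j$ be the law of $(m,\sigma^{m+\ell}x)\in\mathbb Z_p\times G^{\mathbb Z}$, where $m$ is uniform on $[0,M_j)$ and $x$ is an independent chain with past $\underline w^j$. Along a subsequence, $\mathbb J_j\to\mathbb J$ weakly. The limit is invariant under $(\alpha,x)\mapsto(\alpha+1,\sigma x)$, so $\alpha$ has the Haar distribution. For $a\in G$ and continuous $F$, the identity
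$$\int F(\alpha,x_{<0})\,\big(\mathbf 1\{x_0=a\}-P(a|x_{<0})\big)\,d\mathbb J_j=0$$
passes to the limit, because $P$ is continuous. Thus under $\mathbb J$ the conditional law of $x_0$ given $\alpha$ and the past is $P$. In particular $\mathbb J(B_g)=1$.

Lemma 3.2 now gives $\mathbb J(A\cap C_k)\to0$. On the other hand $\mathbb J(A\cap C_k)\to(1-1/p)^2\,\mathbb J(A)$, as one sees by approximating $\mathbb J(A|\alpha)$ by functions of finitely many digits. Hence $Z=0$ almost surely.

The same argument applies to $cf$ for every unit $c$ of $\mathbb Z/q$. Let $D_N$ be the sum over these $c$ of the corresponding functions $|Z_N|$. Then $\int D_N\,d\mathbb J\to0$. Computing the conditional expectations with the kernel $P$ expresses them as finite sums of continuous functions, so we take $D_N$ continuous on $\mathbb Z_p\times G^{\mathbb Z}$.

For $m\ge N$, condition on $(x_i:i\le m+\ell-N)$ and use (3.1). This gives, for every $\underline w$,
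$$\big|\mathbb E_{\underline w}\,\chi\circ\varphi^m\big|\le\mathbb E_{\underline w}\,D_N(m,\sigma^{m+\ell}x).$$
Hence $\rho\le\int D_N\,d\mathbb J$ for every $N$, and $\rho=0$. ∎

**Proof of Theorem 1.3.** (a) Let $f_j\in\Lambda$ satisfy $|\mathbb E\,e(f_j)|\ge\varepsilon$. We show that, for some $Q\ge1$, the numbers $|(1-t^Q)f_j|$ are bounded along a subsequence. Note that $\|Z_N(f_j)\|_1\ge\varepsilon$ for all $N$.

Start with $r_{0,j}\doteq f_j$. Suppose that $r_{k-1,j}\in\overline\Lambda$ is defined and is nonzero for infinitely many $j$. For those $j$ put $n_{k,j}\doteq v(r_{k-1,j})$. By Lemma 2.2, along a subsequence $t^{-n_{k,j}}r_{k-1,j}\to u_k$ with $v(u_k)=0$. Put $r_{k,j}\doteq r_{k-1,j}-t^{n_{k,j}}u_k$. Then $v(r_{k,j})-n_{k,j}\to\infty$.

If $k$ steps can be performed, Lemma 2.4 gives $\varepsilon\le\delta_k$. So the procedure stops, and along a subsequence we have the exact identity
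$$f_j=\sum_{i\le k}t^{n_{i,j}}u_i,\qquad n_{i+1,j}-n_{i,j}\to\infty .$$

Let $V$ be the $\mathbb Z[t^{\pm1}]$-submodule of $\overline\Lambda/\Lambda$ generated by the classes $[u_i]$. We claim that $V$ is finite. Otherwise, since $qV=0$, the module $V/pV$ is infinite for some prime $p$ dividing $q$. It is finitely generated over the principal ideal domain $\mathbb F_p[t^{\pm1}]$, so there is a nonzero module homomorphism $\Phi:V\to\mathbb F_p[t^{\pm1}]$. As $f_j\in\Lambda$,
$$\sum_it^{n_{i,j}}\Phi([u_i])=0 .$$
For large $j$ the summands have disjoint supports. Hence every $\Phi([u_i])$ vanishes, a contradiction.

So some $t^Q$ acts trivially on $V$. Then $(1-t^Q)u_i\in\Lambda$, and $|(1-t^Q)f_j|\le\sum_i|(1-t^Q)u_i|$, as required.

It follows that $\min_{Q\ge1}\big(Q+|(1-t^Q)f|\big)$ is bounded by some $K$ on the set $\{f:|\mathbb E\,e(f)|\ge\varepsilon\}$. Then (a) holds with $Q=K!$ and $R=K\cdot K!$.

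(b) Under $\pi^{\mathbb Z}$ the mean of $e(f)$ is $2^{-|f|}$. So the hypothesis says that $|f\circ F_j|\to\infty$ for every $f\neq0$. Apply this to $(1-t^Q)f$, which is also nonzero. We get $|(1-t^Q)(f\circ F_j)|\to\infty$ for every $Q$, and (a) gives $\mathbb E\,e(f\circ F_j)\to0$. ∎

## 5.– Sharpness of the hypotheses.

**Proposition 5.1.** *If $\kappa(m_j)\not\to\infty$, then $\pi^{\mathbb Z}\circ\varphi^{-m_j}\not\to\lambda^{\mathbb Z}$. For $G=\mathbb Z/2$ the same is true for every $\mathbb P\neq\lambda^{\mathbb Z}$ that is mixing of all orders.*

**Proof.** Along a subsequence, $s(m_j+c)\le K$ with $c$ and $K$ fixed. Let $f$ have order $p$ and depend on one coordinate. Then $f\circ\varphi^c\neq0$, and Lucas' theorem gives $|f\circ\varphi^{c+m_j}|\le2^K$. This proves the first claim.

For $G=\mathbb Z/2$, pass to a subsequence on which $m_j+c=a+\ell_j$, with $a\ge0$ fixed, $\ell_j\to0$ in $\mathbb Z_2$, and $s(\ell_j)=d$ constant. The finite-to-one map $\varphi^a$ preserves entropy, so $\mathbb P\circ\varphi^{-a}\ne\lambda^{\mathbb Z}$. Choose $f\ne0$ with $z\doteq\mathbb E\,e(f\circ\varphi^a)\ne0$. Now $f\circ\varphi^{c+m_j}$ is a sum of $2^d$ translates of $f\circ\varphi^a$ whose mutual distances tend to infinity. Its Fourier coefficient tends to $z^{2^d}\ne0$. ∎

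Together with Theorem 1.2, this settles the case of a Kolmogorov measure on $\{0,1\}^{\mathbb Z}$ that is neither uniform nor a point mass. Such a measure is randomized along $(m_j)$ if and only if $\kappa(m_j)\to\infty$.

In the remaining examples $p=2$ and $\mu=\nu=1$.

**Proposition 5.2.** *The Cesàro convergence in Theorem 1.1(a) fails for some kernels with $\sup_m\gamma_m$ arbitrarily small.*

**Proof.** Take $G=\mathbb Z/2$. After a past of the form $\dots0001x_0\dots x_{m-1}$, give probability $\frac12+\varepsilon$ to the value of $x_m$ that makes $(\varphi^mx)_0=0$. After any other past use $\lambda$. For $\underline w=\dots0001$ we get $\mathbb P_{\underline w}\{(\varphi^mx)_0=0\}=\frac12+\varepsilon$ for all $m$. ∎

**Proposition 5.3.** *For $G=(\mathbb Z/2)^3$ there are a kernel with complete connections and $\gamma_m=O(m^{-1/2}\log m)$, a past $\underline w$, and times $m_K$ with $\kappa(m_K)\to\infty$, such that $\mathbb P_{\underline w}\circ\varphi^{-m_K}\not\to\lambda^{\mathbb N}$.*

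The chain relays a running parity from long blocks with a weak bias to short blocks with a stronger bias. Passing information between scales by small biases is an idea of [BK] and [BHS].

**Proof.** Write the elements of $G$ as triples of signs $(y^0,y^1,z)$, and let $y^k$ mean $y^{k\bmod2}$. Put $n_k\doteq2^{10k}$. Fix a large $k_0$, and for $k\ge k_0$ put
$$\varepsilon_k\doteq k\,n_k^{-1/2},\qquad m_k\doteq\sum_{k_0\le l<k}n_l,\qquad J_k\doteq[n_{k-1},\,n_k-2n_{k-1}).$$
Then $\sum_k\varepsilon_k\le\frac1{10}$, $\sum_{l>k}\varepsilon_l\le\varepsilon_k/10$, and $\kappa(m_k)\to\infty$. Let $\alpha\doteq\lim m_k\in\mathbb Z_2$ and $u(i)\doteq\binom\alpha i\bmod 2$.

Choose words $c_k:[0,n_k)\to\{\pm1\}$ such that $A_k(d)\doteq\sum_{i\in J_k}c_k(i)c_k(i+d)$ satisfies $|A_k(d)|\le n_k/10$ for $0<|d|<n_{k-1}$. By Hoeffding's inequality, a random word has this property with positive probability. Note that $A_k(0)\ge0.9\,n_k$.

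*The kernel.* With $\operatorname{sgn}0=1$, define by recursion on $k\ge k_0$
$$T_k(a)\doteq\sum_{i\in J_k}c_k(i)\Big(y^k_{a-n_k+i}-\sum_{k_0\le l<k,\ l\equiv k\ (2)}b_l(a-n_k+i)\Big),$$
$$\zeta_k(a)\doteq\operatorname{sgn}T_k(a)\,\prod_{i=1}^{n_k}z_{a-i}^{\,u(m_k+i)},\qquad b_k(n)\doteq\varepsilon_k\,\zeta_{k+1}(a^*)\,c_k(n-a^*),$$
where $a^*$ is the largest maximizer of $|T_{k+1}|$ on $(n-n_k,n]$. The definition of $b_k$ uses only $b_l$ with $l<k$. By induction, $b_k(n)$ is a translation covariant function of the coordinates in $[n-2n_{k+1},n)$.

Given the past, let $y_n^0,y_n^1,z_n$ be independent, with respective means
$$\sum_{k\text{ even}}b_k(n),\qquad\sum_{k\text{ odd}}b_k(n),\qquad\tfrac12\zeta_{k_0}(n).$$
This kernel is bounded below. For large $m$ it satisfies $\gamma_m=O\big(\sum_{2n_{k+1}>m}\varepsilon_k\big)=O(m^{-1/2}\log m)$.

*The past.* For each $K>k_0$ set $y^K_{-n_K+i}=c_K(i)$ for $0\le i<n_K-n_{K-1}$. These intervals of sites are disjoint. Set all other signs of $\underline w$ equal to $1$.

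*The relay.* Fix $K>k_0$ and put $a_k\doteq m_K-m_k$, so that $a_K=0$ and $a_k=a_{k+1}+n_k$. Consider the property
$$(*_k)\qquad|T_k(a_k)|>|T_k(a_k+d)|\quad\text{for }0<|d|<n_{k-1}.$$
The choice of $\underline w$ gives $|T_K(d)-A_K(d)|\le n_K/10$ for $|d|<n_{K-1}$. So $(*_K)$ holds, and $\zeta_K(0)=1$.

For $k_0\le k<K$ and $|d|<n_{k-1}$, the sites $n=a_{k+1}+d+i$ with $i\in J_k$ lie in $[a_{k+1},a_k)\subset\mathbb N$. The sum over these sites
$$W_{k,d}\doteq\sum_{i\in J_k}c_k(i)\Big(y^k_n-\sum_{l\equiv k\ (2)}b_l(n)\Big)$$
is a sum of martingale differences bounded by $2$. By Azuma's inequality, $|W_{k,d}|\le\varepsilon_kn_k/10$ for all these pairs $(k,d)$, except on an event of probability at most $\sum_{k\ge k_0}4n_{k-1}e^{-k^2/800}$. This is at most $\frac14$ when $k_0$ is large. We work outside that event.

Assume $(*_{k+1})$. Then $a^*=a_{k+1}$ in the definition of $b_k(n)$ for all $n\in[a_{k+1},a_k)$. Therefore
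$$\big|T_k(a_k+d)-\varepsilon_k\zeta_{k+1}(a_{k+1})A_k(d)\big|\le|W_{k,d}|+n_k\sum_{l>k}\varepsilon_l\le\varepsilon_kn_k/5 .$$
This gives $(*_k)$ and $\operatorname{sgn}T_k(a_k)=\zeta_{k+1}(a_{k+1})$. By downward induction,
$$\zeta_{k_0}(m_K)=\prod_{0\le n<m_K}z_n^{\,u(m_K-n)}=\prod_{0\le n<m_K}z_n^{\binom{m_K}n}.$$
The last equality holds because $m_K<n_K$ and $\alpha\equiv m_K\pmod{n_K}$.

The third sign of $(\varphi^{m_K}x)_0$ is the last product times $z_{m_K}$. Its mean under $\mathbb P_{\underline w}$ is thus at least $\frac12\big(\frac34-\frac14\big)=\frac14$, for every $K>k_0$. ∎

**Proposition 5.4.** *For $G=\mathbb Z/2$ there are a weakly mixing $\mathbb P$ of positive entropy and times $m_k$ with $\kappa(m_k)\to\infty$, such that $\mathbb P\circ\varphi^{-m_k}\not\to\lambda^{\mathbb Z}$.*

**Proof.** Let $\vartheta\doteq\sum_{j\ge1}\eta_j2^{-j^2}$, where the $\eta_j$ are independent fair bits. Let $(\Gamma_n)$ be the centered stationary Gaussian process with covariance $\mathbb E\cos(2\pi n\vartheta)$. Its spectral measure has no atoms, so it is weakly mixing.

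The fractional part of $2^{j^2}\vartheta$ is at most $4^{-j}$, so $\|\Gamma_{n+2^{j^2}}-\Gamma_n\|_2\le2\pi4^{-j}$. Let $\Sigma$ be the set of finite sums of distinct numbers $2^{j^2}$, including $0$. Adding the terms in increasing order gives
$$\mathbb E\sup_{n\in\Sigma}|\Gamma_n-\Gamma_0|\le\sum_j2^{j-1}\cdot2\pi4^{-j}<\infty .$$
Choose $K$ such that $\sup_{n\in\Sigma}\Gamma_n\le K$ with probability at least $\frac12$.

Put $x_n\doteq\xi_n\mathbf 1\{\Gamma_n>K\}$, where the $\xi_n$ are fair bits, independent of each other and of $\Gamma$. This process is weakly mixing, with entropy at least $\mathbb P\{\Gamma_0>K\}\log2>0$. For $m_k\doteq\sum_{j=1}^k2^{j^2}$ we have $\kappa(m_k)\to\infty$, and $(\varphi^{m_k}x)_0$ involves only sites of $\Sigma$. Given $\Gamma$, it is either $0$ or a fair bit. Hence $\mathbb P\{(\varphi^{m_k}x)_0=0\}\ge\frac34$. ∎

The preprint [P] states that some measures which are mixing of all orders are not randomized. The next example is independent of it and shows that all randomness can be lost.

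**Proposition 5.5.** *For $G=\mathbb Z/2$ there is a measure $\mathbb P$, mixing of all orders and not a point mass, whose Cesàro means under $\varphi$ converge to the point mass at the zero configuration.*

**Proof.** We identify finite subsets of $\mathbb Z$ with Laurent polynomials over $\mathbb F_2$, and these with elements of $\Lambda$ through $t^i\leftrightarrow x_{-i}$.

*The measure.* Put $N_k\doteq2^{k^2-1}$. For $k\ge k_0$, with $k_0$ large, there is $R_k\subset[0,N_k)$ with
$$|R_k|\ge N_k/(2k),\qquad|R_k\cap(R_k+d)|\le2N_k/k^2\quad(d\ne0).$$
Indeed, by the bounded differences inequality, a random subset of density $1/k$ has these properties with positive probability.

Divide the binary digit positions into consecutive stages $k\ge k_0$, where stage $k$ consists of $k$ blocks of $k^2$ digits. Let $Q_i$ be the place value of the lowest digit of block $i$. In each stage choose one block uniformly at random. Put $S_i=[0,N_k)$ for the chosen block of stage $k$, and $S_i=R_k$ for its other blocks. Define
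$$Y_n\doteq\prod_{i\le n}S_i(t^{Q_i}),\qquad\|f\|\doteq\lim_n\mathbb E\frac{|fY_n|}{|Y_n|}.$$
The ratio is nonincreasing in $n$, because $|Y_n|=\prod_{i\le n}|S_i|$ and $|fg|\le|f||g|$.

For each possible value $Y$ of $Y_n$ and each $a\in\mathbb Z$, take an independent Poisson number of copies of $\mathbf 1_{Y+a}$, with mean $\Pr\{Y_n=Y\}/(2|Y|)$. Add all the copies mod $2$. The resulting stationary law has Fourier coefficients $\exp(-\mathbb E(|fY_n|/|Y_n|))$. These laws converge to a stationary $\mathbb P$ with $\mathbb E\,e(f)=\exp(-\|f\|)$. Since $\|1\|=1$, it is not a point mass.

*Mixing.* An integer $d$ has at most one finite expansion $\sum d_iQ_i$ with $|d_i|<N_k$ for $i$ in stage $k$. If it has none with indices $i\le n$, then $Y_n\cap(Y_n+d)=\emptyset$. Otherwise
$$\frac{|Y_n\cap(Y_n+d)|}{|Y_n|}=\prod_{i\le n}\frac{|S_i\cap(S_i+d_i)|}{|S_i|}.$$
If the last nonzero $d_i$ lies in stage $k$, its factor has mean at most $5/k$. So the mean of the left side tends to $0$ as $|d|\to\infty$, uniformly in $n$.

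The size of a mod $2$ sum of sets differs from the sum of their sizes by at most twice the total size of their pairwise intersections. It follows that $\|\sum_lt^{a_l}f_l\|\to\sum_l\|f_l\|$ for fixed $f_l$, when the mutual distances of the $a_l$ tend to infinity. This is mixing of all orders.

*The iterates.* Write $m=\sum m_iQ_i$ by blocks of digits. Since each $Q_i$ is a power of $2$,
$$\|(1+t)^m\|\le\mathbb E\prod_i\rho_i,\qquad\rho_i\doteq|(1+t)^{m_i}S_i|/|S_i| .$$
In stage $k$ the numerator is at most $3N_k$, so $\rho_i\le6k$. For the chosen block, $S_i=(1+t)^{N_k-1}$, and the average of $\rho_i$ over $0\le m_i<2N_k$ is at most
$$\frac1{2N_k^2}\sum_{n<4N_k}2^{s(n)}=6\,(3/4)^{k^2}.$$
Thus the product over stage $k$, averaged over its digits, is at most $\omega_k\doteq(6k)^k(3/4)^{k^2}$, and $\omega_k\le1$ for $k\ge k_0$.

Let $m$ be uniform on $[0,2^D)$, with the top digit position in stage $K>k_0$. Its digits are independent, so the mean of $\|(1+t)^m\|$ is at most $\omega_{K-1}(6K)^K$, which tends to $0$. The mean over $[0,M)$ is at most twice the mean up to the next power of $2$, so it also tends to $0$. Finally,
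$$1\ge\mathbb E\,e(f\circ\varphi^m)\ge1-|f|\,\|(1+t)^m\| ,$$
so every Fourier coefficient tends to $1$ in Cesàro mean. ∎

## References.

[BH] J. R. Blum, D. L. Hanson, *On the mean ergodic theorem for subsequences*, Bull. Amer. Math. Soc. 66, 308–311 (1960).

[BHS] N. Berger, C. Hoffman, V. Sidoravicius, *Non-uniqueness for specifications in $\ell^{2+\epsilon}$*, Ergodic Theory Dynam. Systems 38, 1342–1352 (2018).

[BK] M. Bramson, S. Kalikow, *Nonuniqueness in $g$-functions*, Israel J. Math. 84, 153–160 (1993).

[FMMN] P. A. Ferrari, A. Maass, S. Martínez, P. Ney, *Cesàro mean distribution of group automata starting from measures with summable decay*, Ergodic Theory Dynam. Systems 20, 1657–1670 (2000).

[HMM] B. Host, A. Maass, S. Martínez, *Uniform Bernoulli measure in dynamics of permutative cellular automata with algebraic local rules*, Discrete Contin. Dyn. Syst. 9, 1423–1446 (2003).

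[HMP] B. Host, J.-F. Méla, F. Parreau, *Analyse harmonique des mesures*, Astérisque 135–136 (1986).

[Ho] M. Hochman, *A short proof of Host's equidistribution theorem*, arXiv:2103.08938 (2021).

[HST] B. Hellouin de Menibus, V. Salo, G. Theyssier, *Characterizing asymptotic randomization in abelian cellular automata*, Ergodic Theory Dynam. Systems 40, 923–952 (2020).

[JO] A. Johansson, A. Öberg, *Square summability of variations of $g$-functions and uniqueness of $g$-measures*, Math. Res. Lett. 10, 587–601 (2003).

[L] D. Lind, *Applications of ergodic theory and sofic systems to cellular automata*, Physica D 10, 36–44 (1984).

[Mi] M. Miyamoto, *An equilibrium state for a one-dimensional life game*, J. Math. Kyoto Univ. 19, 525–540 (1979).

[P] M. Pivato, *Asymptotic behaviour of measures with long range correlations under the action of cellular automata*, arXiv:math/0210232 (2002).

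[PY1] M. Pivato, R. Yassawi, *Limit measures for affine cellular automata*, I and II, Ergodic Theory Dynam. Systems 22, 1269–1287 (2002) and 24, 1961–1980 (2004).

[PY2] M. Pivato, R. Yassawi, *Asymptotic randomization of sofic shifts by linear cellular automata*, Ergodic Theory Dynam. Systems 26, 1177–1201 (2006).

[RS] V. A. Rokhlin, Ya. G. Sinai, *Construction and properties of invariant measurable partitions*, Dokl. Akad. Nauk SSSR 141, 1038–1041 (1961).

[SS] M. Sablik, J. P. Sepúlveda, *Cesàro averages along polynomial times*, arXiv:2612.02718 (2026).
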